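\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\cof}{\mathrm{co}(\mathbf{f})}

\begin{document}

\title{A Short Proof of Surplus Extraction\\ by Indicator Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the moral hazard problem with limited liability in which the
agent designs the signal of output that her pay can depend on. Mahzoon,
Shourideh and Zetlin-Jones (2023) prove that, under a convex hull
condition, she can induce the efficient effort and keep all of the
surplus. We give a direct proof of their theorem. The weights in the convex
hull condition, once rescaled, define a pass--fail indicator, and one
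threshold on the wage for passing settles every contract the principal
could offer. The proof uses no lemmas and no result from convex analysis.
It also works under a weaker hypothesis and for arbitrary spaces of effort
and output.
\end{abstract}

\section{Introduction}

Before a bonus can be written into an employment contract, someone has to
decide what counts as good performance. An employee who makes this decision
has a reason to add noise to the measure, because noise makes incentives
expensive and the expense is her income. If she adds too much, however, the
employer gives up on incentives. How much can she gain? Must efficiency
suffer?

\citet{MSZ}, henceforth MSZ, study these questions in a model where the
agent garbles output before the principal offers a contract. Their main
theorem (Theorem 1 in their paper) says that if a certain vector lies in
the convex hull generated by the likelihood ratios of output, then the
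agent can implement the first-best effort and hold the principal to his
outside option. They derive it by recasting the problem as a geometric
game. This takes three auxiliary results: a min--max formula for the cost
of each effort, a description of the convex sets that garblings generate,
and an interiority lemma.

In this paper, we prove the theorem from the definitions. The idea is to
read the hypothesis as a recipe for a pass--fail test. Under this test, a
certain bonus $B$ reimburses the agent for any effort and pays her the
whole surplus on top. If the principal pays at least $B$ for passing, the
agent can collect the whole surplus by shirking. If he pays less, she does
shirk. In neither case does he earn more than his outside option.

\subsection{Related Literature}

The model and the theorem are due to MSZ, and theirs is the only earlier
proof that we know of. We also owe to them the idea of a binary indicator
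that makes the agent indifferent among all efforts: our indicator is an
explicit member of the family whose existence they establish. Our
contribution is to write it down in one step and to verify it without
solving the principal's cost-minimization problems.

The closest argument to ours is that of \citet[Theorem 3.1]{BTXZ}. They let
a designer choose any signal of the action itself, and verify a binary
signal directly through the incentive constraint against the cheapest
action. We use the same constraint, as do MSZ in their two-effort example.
The proof of Babichenko et al.\ disposes of the other actions by pooling
each of them with the target action or with the cheapest one. When only
noisy output can be garbled, this pooling may be infeasible even though the
hypothesis of MSZ holds; see Section \ref{sec:main}.

That the agent's payoff from shirking bounds her rent from below is
standard in models with limited liability, which go back to
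\citet{Sappington} and \citet{Innes}. In \citet{GGSS} and \citet{DengLi}
the agent also moves first, but she shapes the production technology that
the principal faces, whereas here that technology is fixed.

Section \ref{sec:example} illustrates the argument with numbers, and
Section \ref{sec:model} sets out the model. Section \ref{sec:main} proves
the theorem. Section \ref{sec:general} weakens its hypotheses, and Section
\ref{sec:conclusion} offers a closing remark.

\section{A Simple Example}\label{sec:example}

An agent (she) makes two independent sales attempts for a principal (he),
who earns $18$ per sale. Her efforts $e_1,e_2,e_3$ cost $0,6,16$ and make
each attempt succeed with probability $\frac14,\frac12,\frac34$. Expected
revenues are $9,18,27$, so total payoffs are $9,12,11$, and $e_2$ is
efficient. The principal can earn $9$ by paying nothing, which leaves a
surplus of $3$ to divide.

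If the principal observes sales, he can induce $e_2$ with a bonus of $32$
for two sales. This earns him $10$, so the agent gets at most $2$.

Suppose instead that he observes only a pass--fail indicator. The agent
passes for sure after two sales, and with probability $\frac1{33}$
otherwise. The three efforts then pass with probabilities
\[
\frac{3+0}{33},\qquad\frac{3+6}{33},\qquad\frac{3+16}{33}.
\]
A bonus of $33$ gives her $3$ whatever she does, so she is willing to
choose $e_2$, and the principal earns $9$. If passing pays less than $33$,
she shirks. If it pays more, she secures at least $3$ out of a total of at
most $12$. Hence the principal cannot earn more than $9$.

\section{Model}\label{sec:model}

We use the model of MSZ. The sets $X$ of outputs and $E$ of efforts are
finite. Effort $e$ costs the agent $c(e)\geq0$ and produces output $x$ with
probability $f(x|e)>0$. Output is worth $g(x)$ to the principal, and we
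write $G(e)=\sum_x g(x)f(x|e)$. The cheapest effort is $e_1$, with
$c(e_1)=0$. Should several efforts be free, $e_1$ denotes one that is best
for the principal, so that
\begin{equation}\label{eq:free}
c(e)=0\quad\Longrightarrow\quad G(e)\leq G(e_1).
\end{equation}

Play proceeds in three stages.
\begin{itemize}
\item The agent commits to an \emph{information structure}: a finite set
$S$ of signals and a distribution $\pi(\cdot|x)$ on $S$ for each output
$x$. Effort $e$ then yields signal $s$ with probability
$p(s|e)=\sum_x\pi(s|x)f(x|e)$.
\item The principal offers a contract $w:S\to\mathbb{R}_+$.
\item The agent chooses an effort $e$.
\end{itemize}
Expected payoffs are
\[
U_A=\sum_s p(s|e)w(s)-c(e),\qquad U_P=G(e)-\sum_s p(s|e)w(s).
\]
We say that $w$ \emph{induces} $e$ if $e$ maximizes $U_A$ given $w$.

\begin{defn}\label{def:impl}
An information structure \emph{implements} $e^*$ with payoffs $(U_A,U_P)$
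if some pair $(w^*,e^*)$ yields these payoffs and maximizes the principal's
payoff among all pairs $(w,e)$ in which $w$ induces $e$.
\end{defn}

\subsection{Remarks on the Environment}

\subsubsection*{Implementability}

MSZ let the principal first find the cheapest contract inducing each effort
and then pick the most profitable effort. Definition \ref{def:impl}
performs the same optimization in one step, with the same treatment of
ties.

\subsubsection*{Free Efforts}

Condition (\ref{eq:free}) is automatic when the cheapest effort is unique.
Otherwise it spells out the convention of MSZ that $G(e_1)$ is the
principal's outside option. It cannot be dropped: if it failed, the zero
contract would give him more than $G(e_1)$ under every information
structure.

\section{Efficient Surplus Extraction}\label{sec:main}

Fix a first-best effort $e^*$, that is, a maximizer of $G(e)-c(e)$. Its
gross and net gains over $e_1$ are
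\[
V=G(e^*)-G(e_1),\qquad R=V-c(e^*)\geq0.
\]
We call $R$ the \emph{surplus}. By the choice of $e^*$, every contract and
effort satisfy
\begin{equation}\label{eq:total}
U_A+U_P=G(e)-c(e)\leq G(e_1)+R.
\end{equation}
Following MSZ, define the vector $\mathbf{l}^*=(\ell^*_e)_{e\in E}$ and the
set $\cof$ by\footnote{The definition of $\mathbf{l}^*$ presupposes
$V\neq0$, and hence $V>0$. If $V=0$, then $R=c(e^*)=0$, and an
uninformative signal gives the conclusion of Theorem \ref{thm:main}.}
\[
\ell^*_e=\frac{c(e^*)-c(e)}{V},\qquad
\cof=\operatorname{conv}\left\{\left(1-\frac{f(x|e)}{f(x|e^*)}\right)_{e\in E}:x\in X\right\}.
\]

\begin{thm}[MSZ]\label{thm:main}
If $\mathbf{l}^*\in\cof$, then an information structure with two signals
implements $e^*$ with payoffs
\[
U_A=R=G(e^*)-G(e_1)-c(e^*),\qquad U_P=G(e_1).
\]
\end{thm}

\begin{proof}
By hypothesis, there is a probability vector $\beta$ on $X$ such that
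\[
\sum_x\beta(x)\frac{f(x|e)}{f(x|e^*)}=1-\ell^*_e=\frac{R+c(e)}{V}
\qquad\text{for all }e\in E.
\]
Let $t=\min_x f(x|e^*)$ and $B=V/t$. After output $x$, send signal $H$ with
probability $\pi(H|x)=t\beta(x)/f(x|e^*)\in[0,1]$, and signal $L$
otherwise. Multiplying the display by $V$ gives
\begin{equation}\label{eq:key}
B\,p(H|e)=R+c(e)\qquad\text{for all }e\in E.
\end{equation}
Thus paying $B$ after $H$ and nothing after $L$ gives the agent $R$ at
every effort. This contract induces $e^*$ and leaves the principal
$G(e^*)-V=G(e_1)$. No contract $w$ gives him more:
\begin{itemize}
\item If $w(H)\geq B$, the agent can secure at least $B\,p(H|e_1)=R$ by
choosing $e_1$. So $U_P\leq G(e_1)$ by (\ref{eq:total}).
\item If $w(H)<B$, then by (\ref{eq:key}) a switch from $e_1$ to a costly
effort $e$ changes her expected wage by $\frac{w(H)-w(L)}{B}\,c(e)<c(e)$.
So she chooses a free effort, and $U_P\leq G(e_1)$ by
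(\ref{eq:free}).\qedhere
\end{itemize}
\end{proof}

This information structure is optimal for the agent. Under any other, the
principal can still obtain $G(e_1)$ by paying nothing, so (\ref{eq:total})
caps her payoff at $R$.

\paragraph*{Comparison with the Geometric Proof.}

The proof in MSZ has four steps, none of which is used above.
\begin{enumerate}
\item Their Lemma 2 applies the supporting hyperplane theorem to show that
the origin is relatively interior to $\cof$. This supplies a likelihood
vector for the second signal. Here $L$ takes whatever probability is left
over, and its likelihood vector plays no role.
\item Their Proposition 1 turns a convex set of likelihood vectors into an
information structure, by way of Carath\'eodory's theorem and a system of
posteriors. Here $\pi$ is obtained by rescaling $\beta$.
\item Their Lemma 1 expresses the cost of inducing each effort as a minimum
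over a constrained set of likelihood vectors of a maximum over deviations.
Here the only deviation used to bound the principal's payoff is the one to
$e_1$.
\item They evaluate that formula along a segment and optimize over the
segment and over efforts. Here $w(H)$ is compared with $B$.
\end{enumerate}

\paragraph*{Comparison with Pooling.}

The example in Section \ref{sec:example} satisfies the hypothesis of
Theorem \ref{thm:main}, with weights $\beta=(1,2,33)/36$ on $x=0,1,2$
sales. The pooling signal of \citet{BTXZ} would require passing
probabilities in the ratio $1:3:3$. No garbling of sales achieves this
ratio, because every garbling satisfies
\[
3p(H|e_1)-3p(H|e_2)+p(H|e_3)=\pi(H|0)\geq0.
\]
Their construction therefore does not yield Theorem \ref{thm:main}, even
after rescaling.

\section{General Effort and Output}\label{sec:general}

The proof uses finiteness and full support only to reach (\ref{eq:key}),
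and it needs that identity to be exact only at $e_1$ and $e^*$. To record
this, let $E$ be any set, let $X$ be a measurable space, and let each
effort $e$ generate a distribution on $X$ under which
$G(e)=\mathbb{E}[g(x)|e]$ is finite. We continue to assume $c\geq0$,
$c(e_1)=0$ and (\ref{eq:free}). We also assume that a first-best effort
$e^*$ exists, and define $R$ as before.

\begin{prop}\label{prop:general}
Suppose that a bounded measurable function $h:X\to\mathbb{R}_+$ satisfies
\[
R\leq\mathbb{E}[h(x)|e]\leq R+c(e)\qquad\text{for all }e\in E,
\]
with equality on the right at $e=e^*$. Then the conclusion of Theorem
\ref{thm:main} holds.
\end{prop}

\begin{proof}
Take $B>0$ with $B\geq\sup h$, and let $S=\{L,H\}$ and $\pi(H|x)=h(x)/B$.
Paying $B$ after $H$ and nothing after $L$ gives the agent $R$ at $e^*$ and
at most $R$ elsewhere. It therefore induces $e^*$ and leaves the principal
$G(e_1)$.

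If $w(H)\geq B$, the agent can secure at least $B\,p(H|e_1)=R$, so
$U_P\leq G(e_1)$ by (\ref{eq:total}). If $w(H)<B$, note that
$0\leq p(H|e)-p(H|e_1)\leq c(e)/B$. A switch from $e_1$ to a costly effort
$e$ thus raises her expected wage by at most $w(H)c(e)/B<c(e)$. Only free
efforts can be induced, and $U_P\leq G(e_1)$ by (\ref{eq:free}).
\end{proof}

Theorem \ref{thm:main} is the case $h(x)=V\beta(x)/f(x|e^*)$. The next two
examples lie outside its scope.

\begin{example}
In Section \ref{sec:example}, raise $c(e_3)$ from $16$ to $18$. Then
$1-\ell^*_{e_3}=\frac73$ exceeds $\max_x f(x|e_3)/f(x|e_2)=\frac94$, so
$\mathbf{l}^*\notin\cof$. Proposition \ref{prop:general} still applies,
because $R=3$ and $h=(1,1,33)$ has expectations $3,9,19$ under the three
efforts.
\end{example}

\begin{example}
Let $X=E=[0,1]$, $g(x)=x$ and $c(e)=e^2/2$, and let $x=eu$ with $u$ uniform
on $[0,1]$. Then $e^*=\frac12$ and $R=\frac18$. The function
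$h(x)=\frac18+\frac32x^2$ has expectation $R+c(e)$ under every effort $e$.
Hence the indicator $\pi(H|x)=(1+12x^2)/13$ implements the first best and
gives the agent the whole surplus.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The convex hull condition of MSZ provides a nonnegative payment schedule
whose expectation, at every effort, is the cost of that effort plus the
surplus. Scaled down, the schedule becomes a probability of passing a test.
A principal who sees only the result of this test must either concede the
surplus or do without costly effort.

\end{document}
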